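\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\icx}{\preceq_{icx}}

\title{A one-tracer proof of the increasing convex order\\
for diffusion-limited annihilating systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$-particles walk on a graph among stationary $B$-particles, with opposite
types annihilating in pairs. Bahl, Barnet, Johnson, and Junge proved that the time
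spent by $A$-particles in a given set is monotone in the initial conditions with
respect to the increasing convex order. We give a short proof of their theorem. An
extra particle acts as an independent random walk that waits at each site until the
$B$-particles there are gone. In a larger system it waits less, and so it
contributes more. This observation replaces the two interacting tracers, the
priority rules, and the case analysis of the original proof.
\end{abstract}

\section{Introduction}

A diffusion-limited annihilating system (DLAS) models the reaction
$A+B\to\varnothing$ between particles that move by random walk. It has been
understood since \cite{OZ,TW} that fluctuations in the initial concentrations
govern how quickly the reaction proceeds. Rigorous results were obtained by Bramson
and Lebowitz \cite{BL} when the two types have equal speeds, and by Cabezas, Rolla,
and Sidoravicius \cite{CRS} when they do not. This paper concerns the case in which
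the $B$-particles stand still, which is also known as \emph{parking}
\cite{DGJLS,JJLS}. Its critical behavior on lattices was recently determined by
Bou-Rabee and Panagiotis \cite{BP}.

The effect of fluctuations can be expressed by a stochastic order. We write
$X\icx X'$, and say that $X$ is smaller in the \emph{increasing convex (icx)
order}, if $\E\varphi(X)\le\E\varphi(X')$ for every increasing convex
$\varphi\colon\mathbb R\to\mathbb R$ for which both sides are defined, infinite
values being allowed. It is enough to test nonnegative $\varphi$, as one sees by
passing to $(\varphi+c)^+$ and letting $c\to\infty$. A random variable goes up in
this order when it is made larger or more spread out.

Bahl, Barnet, and Junge \cite{BBJ} showed that visits to the root in parking on
Galton--Watson trees respect the icx order, following a comparison theorem of
Johnson and Junge for the frog model \cite{JJ}. Bahl, Barnet, Johnson, and Junge
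\cite{BBJJ} then treated arbitrary graphs and walks. Theirs is the only earlier
proof of the general result that we know of. Our purpose is to give a simpler one.

\subsection{Statement of results}

Fix a locally finite graph $G$, identified with its countable vertex set, and a
transition kernel $p$ on $G$. A \emph{configuration} $\eta\colon G\to\mathbb Z$
places $\eta(x)^+$ particles of type $A$ and $\eta(x)^-$ particles of type $B$ at
each site $x$. Configurations are compared pointwise, and $\delta_x$ is the one
consisting of a single $A$-particle at $x$.

For each $x$ and $j$, the $j$th $A$-particle at $x$ receives as its
\emph{instructions} a random walk path from $x$ with kernel $p$ and a uniform
\emph{braveness} in $[0,1]$. These are all independent of each other and of the
initial configuration. Either all walks jump at rate one, or all jump at the
positive integer times. An $A$-particle follows its path until it lands on a site
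holding a $B$-particle, and then the two are removed. Simultaneous arrivals are
handled in decreasing order of braveness. We write $\xi_t$ for the configuration at
time $t\ge0$.

This defines the system when there are finitely many $A$-particles. In general,
following \cite{BBJJ}, we call $\xi$ \emph{regular} if the variables $\xi_0(x)$ are
independent and $\xi$ is the local limit of finite systems, in the following sense.
Given finite sets $G_n\uparrow G$, let $\xi^{(n)}$ start from $\xi_0\1_{G_n}$ and
use the same instructions. Then for each finite $K\subseteq G$ and each $T$, almost
surely $\xi^{(n)}=\xi$ on $K\times[0,T]$ for all large $n$.

The \emph{occupation time} of a set $H\subseteq G$ up to time $T$ is
\[
  V_T(\xi)=\sum_{z\in H}\int_0^T\xi_t(z)^+\,dt .
\]

\begin{theorem}[\cite{BBJJ}]\label{thm:main}
Let $\xi$ and $\xi'$ be regular systems with the same law of instructions, and let
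$H\subseteq G$. If $\xi_0(x)\icx\xi_0'(x)$ for every $x\in G$, then
$V_T(\xi)\icx V_T(\xi')$ for every $T\ge0$.
\end{theorem}

In \cite{BBJJ} it is also assumed that either $H$ or the number of $A$-particles is
finite. We do not need this. Should an occupation time be infinite, we read
$\varphi(\infty)$ as $\lim_{v\to\infty}\varphi(v)$.

\subsection{Proof overview}

The task is to show that $\E\varphi(V_T)$ is increasing and convex in the initial
value at any one site. This is stochastic convexity in the sense of Shaked and
Shanthikumar \cite{SS88}. The theorem then follows by changing one site at a time,
as in \cite{JJ,BBJJ}.

The proof of convexity in \cite{BBJJ} realizes a second difference pathwise. It
couples four systems by means of two tracers that interact under a priority rule,
together with a second construction in which the priority is reversed. The coupling
is verified in nine local cases, and further cases are needed to compute the
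occupation times.

We compute only the first difference. Adding a particle to a system $\xi$ amounts
to superimposing a walk that waits wherever $\xi$ is negative. The walk has no
effect on $\xi$, and its contribution to $V_T$ is given by a formula that is
visibly increasing in $\xi$. Since $\xi$ itself increases with its initial
configuration, the first difference is increasing, which is convexity. The whole
argument is Lemma~\ref{lem:tracer} and Proposition~\ref{prop:convex}.

Tracers are not new. They are developed in \cite{CRS}, building on \cite{BL}, and
the effect of a single added particle is also used in \cite[Section~2]{BP}. Our
waiting walk is the one-particle case of the construction in
\cite[Section~2]{BBJJ}, and Lemma~\ref{lem:tracer}(c) takes the place of the
comparison of tracer lifetimes made there. The new step is to treat the tracer as a
monotone function of an arbitrary background, so that two tracers never have to
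interact.

Any proof must finish by passing to infinite systems, a step that \cite{BBJJ}
treats only briefly. It needs an argument, because the icx order is not closed
under almost sure limits. In the usual settings dominated convergence is enough
(Remark~\ref{rem:dct}). Appendix~\ref{app} is included only to cover regular
systems that satisfy no moment condition.

\section{The tracer coupling}\label{sec:tracer}

In this section every system has finitely many $A$-particles, though it may have
infinitely many $B$-particles. A \emph{move} is a jump of a living $A$-particle. A
move from $y$ to $z$ changes the configuration by $\delta_z-\delta_y$, whether or
not it causes an annihilation. Thus we may forget labels and bravenesses. The law
of $\xi$ and its moves is determined by $\xi_0$ and the following rule.
\begin{itemize}
\item[(R)] Given the past at time $t$, there are $\xi_t(y)^+$ walkers at each site
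$y$. Each one independently moves to a site drawn from $p(y,\cdot)$, at rate one in
continuous time, or at the next integer time in discrete time.
\end{itemize}
Let $\tau(z)=\inf\{t\ge0:\xi_t(z)\ge0\}\in[0,\infty]$ be the time at which $z$ is
cleared of $B$-particles. As $B$-particles do not move, $\xi_t(z)\ge0$ if and only
if $t\ge\tau(z)$.

Now fix a site $x$ and a random walk from $x$ that is independent of $\xi$. Write
$Y_0=x,Y_1,\dots$ for its successive positions and $\theta_0,\theta_1,\dots$ for
its holding times. The $\theta_k$ are i.i.d.\ exponential with mean one in
continuous time, and are all equal to one in discrete time. The \emph{tracer} $Z$
performs this walk, except that it waits for each site to be cleared before its
holding time there begins. Precisely, define \emph{release times} by the
Lindley-type \cite{Lindley} recursion
\begin{equation}\label{eq:release}
  r_0=\tau(Y_0),\qquad r_{k+1}=\max\{r_k+\theta_k,\ \tau(Y_{k+1})\}.
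\end{equation}
The tracer starts at $x$ and jumps from $Y_k$ to $Y_{k+1}$ at time $r_k+\theta_k$.
We say that it is \emph{running} during the intervals $[r_k,r_k+\theta_k)$. Up to
time $T$, the time it spends running in $H$ is
\begin{equation}\label{eq:gain}
  \Gamma_T(\xi)=\sum_{k\ge0}\ind{Y_k\in H}\min\{\theta_k,\,(T-r_k)^+\}\in[0,T].
\end{equation}

\begin{lemma}\label{lem:tracer}
Let $\xi$ be a DLAS started from $\eta$.
\begin{enumerate}[(a)]
\item The process $\xi+\delta_Z=(\xi_t+\delta_{Z_t})_{t\ge0}$, whose moves are those
of $\xi$ together with the jumps of $Z$, is a DLAS started from $\eta+\delta_x$.
\item $V_T(\xi+\delta_Z)=V_T(\xi)+\Gamma_T(\xi)$.
\item If $\tilde\xi$ is a DLAS with $\tilde\xi_t\ge\xi_t$ for all $t$, then
$\Gamma_T(\tilde\xi)\ge\Gamma_T(\xi)$ when both are computed from the same walk
$(Y,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:release}, the tracer is running at time $t$ exactly when
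$\xi_t(Z_t)\ge0$. Since $(m+1)^+=m^++\ind{m\ge0}$ for integers $m$,
\begin{equation}\label{eq:key}
  (\xi_t+\delta_{Z_t})(y)^+=\xi_t(y)^++\ind{Z_t=y\text{ and the tracer is running}}.
\end{equation}
Summing over $y\in H$ and integrating over $[0,T]$ gives (b).

Given the past of $(\xi,Z)$, a running tracer moves like one more independent
walker. (In continuous time this is the lack of memory of $\theta_k$.) A waiting
tracer does not move. So the right side of \eqref{eq:key} is the total number of
walkers at $y$, and \eqref{eq:key} says that $\xi+\delta_Z$ obeys (R). This proves
(a).

For (c), every site is cleared at least as early in $\tilde\xi$ as in $\xi$. By
induction in \eqref{eq:release}, every release time is at least as early. Hence
every term of \eqref{eq:gain} is at least as large.
\end{proof}

\section{Monotonicity under the icx order}\label{sec:icx}

Fix a nonnegative increasing convex function $\varphi$. For a configuration $\eta$
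with finitely many $A$-particles, let $g(\eta)=\E\varphi(V_T(\xi))$, where $\xi$
starts from $\eta$. This is finite, since $V_T(\xi)\le T\sum_z\eta(z)^+$.

\begin{proposition}\label{prop:convex}
For all such $\eta$ and all $x,y\in G$,
\[
  0\le g(\eta+\delta_x)-g(\eta)\le g(\eta+\delta_y+\delta_x)-g(\eta+\delta_y).
\]
\end{proposition}

\begin{proof}
Let $\xi$ start from $\eta$. Lemma~\ref{lem:tracer}(a), applied at $y$, provides a
DLAS $\tilde\xi\ge\xi$ started from $\eta+\delta_y$. Take a walk $(Y,\theta)$ from
$x$ that is independent of both systems. By Lemma~\ref{lem:tracer}(a) and (b), the
two differences in the statement are $\E\Delta(\xi)$ and $\E\Delta(\tilde\xi)$,
where
\[
  \Delta(\xi)=\varphi\bigl(V_T(\xi)+\Gamma_T(\xi)\bigr)-\varphi\bigl(V_T(\xi)\bigr).
\]
For $\gamma\ge0$, the quantity $\varphi(v+\gamma)-\varphi(v)$ is nonnegative and is
increasing in both $v$ and $\gamma$. We have $V_T(\xi)\le V_T(\tilde\xi)$, and
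$\Gamma_T(\xi)\le\Gamma_T(\tilde\xi)$ by Lemma~\ref{lem:tracer}(c). Therefore
$0\le\Delta(\xi)\le\Delta(\tilde\xi)$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $\eta$ and $\eta'$ be random configurations with finitely many $A$-particles
that agree outside a fixed finite set $F$. Suppose that the variables $\eta(x)$ and
$\eta'(x)$, for $x\in F$, are independent of each other and of the configuration
outside $F$. If $\eta(x)\icx\eta'(x)$ for all $x\in F$, then
$\E g(\eta)\le\E g(\eta')$.
\end{corollary}

\begin{proof}
Replace $\eta(x)$ by $\eta'(x)$ at one site $x\in F$ at a time, conditioning on the
current values at all other sites. By Proposition~\ref{prop:convex} with $y=x$, the
function $g$ is increasing and convex in the integer value at $x$. Its linear
interpolation is then a nonnegative increasing convex function on $\mathbb R$, so
no replacement lowers the expectation.
\end{proof}

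It remains to take a limit. Enumerate $G$, and from now on let $G_n$ consist of the
first $n$ sites. The following fact, which does not involve the icx order, is
proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:below}
Let $\xi$ be regular and let $H$ be finite. Let $\beta\le\min\{\xi_0,0\}$ be a
random configuration, with $(\xi_0,\beta)$ independent of the instructions. Let
$\zeta^m$ use the same instructions and start from $\xi_0$ on $G_m$ and from
$\beta$ elsewhere. Then $V_T(\zeta^m)\uparrow V_T(\xi)$ almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By monotone convergence we may assume that $H$ is finite. Take $\xi_0$ and $\xi_0'$
independent, set $\beta=\min\{\xi_0,\xi_0',0\}$, and form the systems $\zeta^m$ and
$\zeta'^m$ of Lemma~\ref{lem:below}. Corollary~\ref{cor:finite} with $F=G_m$ gives
$\E\varphi(V_T(\zeta^m))\le\E\varphi(V_T(\zeta'^m))$. Let $m\to\infty$ and use
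monotone convergence on both sides.
\end{proof}

\begin{remark}\label{rem:dct}
Lemma~\ref{lem:below} can usually be skipped. Let $H$ be finite, and let $W'$ be the
time that the $A$-particles of $\xi'$ would spend in $H$ up to time $T$ if none were
annihilated. Suppose that $\E W'<\infty$. This holds, for example, if
$\sup_x\E\xi_0'(x)^+<\infty$ and $p$ is doubly stochastic.
Corollary~\ref{cor:finite} with $F=G_n$ gives
$\E\varphi(V_T(\xi^{(n)}))\le\E\varphi(V_T(\xi'^{(n)}))$, and
$V_T(\xi'^{(n)})\le W'$. For Lipschitz $\varphi$, the inequality passes to the limit
by Fatou's lemma on the left and dominated convergence on the right. Every other
test function is an increasing limit of Lipschitz ones.
\end{remark}

\section{Further questions}

It is asked in \cite[Section~4]{BBJJ} whether the theorem holds when $B$-particles
move. Our proof does not answer this. The tracer would keep moving while it stands
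for a missing $B$-particle, and the background would then affect not just when it
runs, but which parts of its path it runs along.

The same section suggests that the number of $A$-particles alive at a fixed time
might respect the icx order. At the present level of generality it does not. Take
$G=\mathbb Z$ in discrete time with $p(y,y+1)=1$, and start from
$\delta_{-1}+k\delta_0-\delta_1-\delta_2$. For $k=0,1,2$, the numbers of
$A$-particles alive at time $2$ are $0,1,1$. Replacing $k=1$ by a fair choice
between $0$ and $2$ therefore lowers the mean. Does the comparison hold for
symmetric walks?

Finally, we used Proposition~\ref{prop:convex} only with $y=x$. In full, it says
that $g$ is increasing and directionally convex in the sense of \cite{SS90}, a
property suited to comparing initial conditions with dependent sites. It would be
interesting to combine this with \cite{BP} to study correlated configurations.

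\appendix
\section{Proof of Lemma~\ref{lem:below}}\label{app}

We must exclude an influence that reaches $H$ from infinity by time $T$. The idea
is that such an influence would be far larger by time $2T$, which regularity
forbids. This is in the spirit of Widder's uniqueness theorem for nonnegative
solutions of the heat equation \cite{Widder}.

\medskip\noindent\emph{Step 1: monotonicity.}
Consider two systems with finitely many $A$-particles, the same instructions, and
ordered initial configurations. Then each $A$-particle lives at least as long in the
larger system (compare \cite[Lemma~3]{CRS}). Indeed, list the moves into a site $z$
in order of time, breaking ties by braveness. In a system started from $\eta$, a
particle survives its move exactly when at least $\eta(z)^-$ moves precede it on
this list. By induction over the jump times, every move of the smaller system
occurs in the larger one, and is survived in the larger if it is survived in the
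smaller.

For $n\ge m$, let $\zeta^{m,n}$ start from $\zeta^m_0\1_{G_n}$. Finitely many paths
visit finitely many sites by time $T$, so $V_T(\zeta^{m,n})=V_T(\zeta^m)$ for large
$n$. By regularity, $V_T(\xi^{(n)})=V_T(\xi)$ for large $n$. Since
$\zeta^m_0\le\zeta^{m+1}_0$ and $\zeta^{m,n}_0\le\xi^{(n)}_0$, the variables
$V_T(\zeta^m)$ increase to a limit $V^*\le V_T(\xi)$. It therefore suffices to show
that
\begin{equation}\label{eq:goal}
  \P(V_T(\xi)>v)\le\P(V^*>v)\qquad\text{for all }v.
\end{equation}
Fix $\varepsilon>0$. By regularity there is an $M$ with
$\P(V_{2T}(\xi^{(n)})>M)\le\varepsilon$ for all $n$. Then choose an integer $d\ge T$
with $e^T2^{-d}(M+2T)\le\varepsilon^2$.

\medskip\noindent\emph{Step 2: reaching $H$ from far away takes many moves.}
There are finite sets $H=K_0\subseteq\dots\subseteq K_d$ such that, for each $n$,
the following has probability at least $1-\varepsilon$:
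\begin{equation}\label{eq:short}
  \text{for all $i<d$, every move of $\xi^{(n)}$ into $K_i$ by time $T$ starts in $K_{i+1}$.}
\end{equation}
For walks along edges, take $K_i$ to be the $i$-neighborhood of $H$. For general
$p$, suppose that $K_i$ has been chosen. Let $J_n$ be the set of moves of
$\xi^{(n)}$ into $K_i$ by time $T$, omitting in continuous time those from a site
to itself. The configurations $\xi_0^{(n)}$ and $\xi_0^{(n+1)}$ differ at no more
than one site, so by Step~1 one of $J_n$ and $J_{n+1}$ contains the other. Also,
$|J_n|$ is determined by $\xi^{(n)}$ on $K_i\times[0,T]$. In continuous time it is
the number of upward steps there, and in discrete time the number of moves into $z$
at time $t+1$ is $\xi^{(n)}_{t+1}(z)+\xi^{(n)}_t(z)^-$. By regularity, $J_n$ is thus
eventually constant, and $\bigcup_nJ_n$ is almost surely finite. Choose a finite
$K_{i+1}\supseteq K_i$ that contains the starting sites of all these moves with
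probability at least $1-\varepsilon/d$.

\medskip\noindent\emph{Step 3: many moves are more likely given more time.}
Let $\widehat\Gamma$ be the part of the sum \eqref{eq:gain} with $k>d$. For any fixed
background, averaging over the tracer's walk gives
\begin{equation}\label{eq:double}
  \E\widehat\Gamma\le e^T2^{-d}\,\E\Gamma_{2T}.
\end{equation}
In discrete time $r_k\ge k$, so $\widehat\Gamma=0$. In continuous time, fix $Y$ and
$k>d$. Given $u=(\theta_0,\dots,\theta_{k-1})$, the mean of
$\min\{\theta_k,(t-r_k)^+\}$ is $\psi_t(u)=1-\exp(-(t-r_k)^+)$. By
\eqref{eq:release}, doubling $u$ at most doubles $r_k$, so
$\psi_{2T}(2u)\ge\psi_T(u)$. Moreover, $\psi_T(u)=0$ unless
$|u|=\theta_0+\dots+\theta_{k-1}<T$. Integrating over $[0,\infty)^k$,
\[
  \int\psi_{2T}(u)e^{-|u|}\,du=2^k\int\psi_{2T}(2u)e^{-2|u|}\,du
  \ge 2^ke^{-T}\int\psi_T(u)e^{-|u|}\,du .
\]
Multiply by $\ind{Y_k\in H}$, sum over $k>d$, and average over $Y$ to obtain
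\eqref{eq:double}.

\medskip\noindent\emph{Step 4: conclusion.}
Take $n\ge m$ with $G_m\supseteq K_d$. Given $\xi_0$ and $\beta$, apply
Lemma~\ref{lem:tracer} finitely many times to build a copy of $\xi^{(n)}$ from
$\zeta^{m,n}$. Each tracer starts outside $G_m$, uses a fresh walk, and has as its
background the system built so far. Write $\Gamma^j_t$ and $\widehat\Gamma^j$ for
the quantities belonging to the $j$th tracer. The copy has occupation times
$V_t(\zeta^{m,n})+\sum_j\Gamma^j_t$.

Let $I_j$ be the indicator of $\sum_{i<j}\Gamma^i_{2T}\le M$, which is known before
the $j$th walk is drawn. By \eqref{eq:double} and the bound $\Gamma^j_{2T}\le2T$,
\[
  \E\sum_jI_j\widehat\Gamma^j\le e^T2^{-d}\,\E\sum_jI_j\Gamma^j_{2T}
  \le e^T2^{-d}(M+2T)\le\varepsilon^2 .
\]
So, outside an event of probability at most $3\varepsilon$, we have
$\sum_jI_j\widehat\Gamma^j\le\varepsilon$, the copy satisfies $V_{2T}\le M$, and the
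copy satisfies \eqref{eq:short}. The second property makes every $I_j$ equal to
one. The third forces each tracer to jump more than $d$ times if it is to enter $H$
by time $T$, so that $\Gamma^j_T=\widehat\Gamma^j$. Hence
$\sum_j\Gamma^j_T\le\varepsilon$ outside that event, and
\[
  \P\bigl(V_T(\xi^{(n)})>v+\varepsilon\bigr)
  \le\P\bigl(V_T(\zeta^{m,n})>v\bigr)+3\varepsilon .
\]
Letting $n\to\infty$ gives $\P(V_T(\xi)>v+\varepsilon)\le\P(V^*>v)+3\varepsilon$.
Letting $\varepsilon\to0$ proves \eqref{eq:goal}. \qed

\begin{thebibliography}{DGJLS19}

\bibitem[BBJ21]{BBJ}
R.~Bahl, P.~Barnet, and M.~Junge, \emph{Parking on supercritical Galton--Watson
trees}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{18} (2021).

\bibitem[BBJJ22]{BBJJ}
R.~Bahl, P.~Barnet, T.~Johnson, and M.~Junge, \emph{Diffusion-limited annihilating
systems and the increasing convex order}, Electron. J. Probab. \textbf{27} (2022),
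no.~84, 1--19.

\bibitem[BL91]{BL}
M.~Bramson and J.~L. Lebowitz, \emph{Asymptotic behavior of densities for
two-particle annihilating random walks}, J. Statist. Phys. \textbf{62} (1991),
297--372.

\bibitem[BP26]{BP}
A.~Bou-Rabee and C.~Panagiotis, \emph{Sharpness and critical scaling of parking},
arXiv:2609.02820 (2026).

\bibitem[CRS18]{CRS}
M.~Cabezas, L.~T. Rolla, and V.~Sidoravicius, \emph{Recurrence and density decay
for diffusion-limited annihilating systems}, Probab. Theory Related Fields
\textbf{170} (2018), 587--615.

\bibitem[DGJLS19]{DGJLS}
M.~Damron, J.~Gravner, M.~Junge, H.~Lyu, and D.~Sivakoff, \emph{Parking on
transitive unimodular graphs}, Ann. Appl. Probab. \textbf{29} (2019), 2089--2113.

\bibitem[JJ18]{JJ}
T.~Johnson and M.~Junge, \emph{Stochastic orders and the frog model}, Ann. Inst.
Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1013--1030.

\bibitem[JJLS23]{JJLS}
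T.~Johnson, M.~Junge, H.~Lyu, and D.~Sivakoff, \emph{Particle density in
diffusion-limited annihilating systems}, Ann. Probab. \textbf{51} (2023), no.~6.

\bibitem[Lin52]{Lindley}
D.~V. Lindley, \emph{The theory of queues with a single server}, Proc. Cambridge
Philos. Soc. \textbf{48} (1952), 277--289.

\bibitem[OZ78]{OZ}
A.~A. Ovchinnikov and Ya.~B. Zeldovich, \emph{Role of density fluctuations in
bimolecular reaction kinetics}, Chem. Phys. \textbf{28} (1978), 215--218.

\bibitem[SS88]{SS88}
M.~Shaked and J.~G. Shanthikumar, \emph{Stochastic convexity and its applications},
Adv. in Appl. Probab. \textbf{20} (1988), 427--446.

\bibitem[SS90]{SS90}
M.~Shaked and J.~G. Shanthikumar, \emph{Parametric stochastic convexity and
concavity of stochastic processes}, Ann. Inst. Statist. Math. \textbf{42} (1990),
509--531.

\bibitem[TW83]{TW}
D.~Toussaint and F.~Wilczek, \emph{Particle--antiparticle annihilation in diffusive
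motion}, J. Chem. Phys. \textbf{78} (1983), 2642--2647.

\bibitem[Wid44]{Widder}
D.~V. Widder, \emph{Positive temperatures on an infinite rod}, Trans. Amer. Math.
Soc. \textbf{55} (1944), 85--95.

\end{thebibliography}

\end{document}
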